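\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Oz}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Height growth under additive mappings]{A short proof of Dimitrov's theorem \\ on additive polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an additive polynomial self-map of $\Ga^d$ over a global function field of characteristic $p$, and let $\lambda$ be an additive polynomial function. Dimitrov proved that exponential growth of the degrees of $\lambda \circ F^n$ forces exponential growth of the heights of $\lambda(F^nP)$, unless $P$ lies in a torsion translate of a proper sub $t$-module. His argument uses Siegel's lemma and Yu's zero estimate.

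We give a proof that needs neither, based on the Cayley--Hamilton theorem and the product formula. It also yields the optimal lower bound $p^{1/d}$ for the rate of growth.
\end{abstract}

\maketitle

\section{Introduction}

For polynomial mappings, Silverman's conjecture~\cite{silverman} on the growth of heights under iteration reads as follows.

\begin{conj}[Silverman]
If $P \in \A^d(\bar{\Q})$ has a Zariski-dense orbit under a polynomial mapping $F : \A^d \to \A^d$ defined over $\bar{\Q}$, then its logarithmic Weil heights satisfy
$$
\limsup_{n \to \infty} h(F^nP)^{1/n} = \lim_{n \to \infty} (\deg F^n)^{1/n}.
$$
\end{conj}

The difficulty is to bound the left side from below. Its possible values have been restricted by Matsuzawa~\cite{matsuzawa} for generic orbits, and by Song, Xie and Yang~\cite{sxy} in the parallel setting of endomorphisms of projective varieties. For the upper bound in positive characteristic, see Xie~\cite{xie} and Zhou~\cite{zhou}.

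Dimitrov~\cite{dimitrov} obtained a lower bound for additive mappings over a global function field, and it applies even to a single coordinate of the orbit. We know of no proof of his theorem besides the original one. This note gives an elementary proof.

\subsection{Notation}
Throughout, $K$ is a global function field of characteristic $p$. A place $w$ has a finite residue field $k(w)$ and an absolute value $|a|_w := (\# k(w))^{-\mathrm{ord}_w(a)}$. The product formula says that $\prod_w |a|_w = 1$ for $a \in K^{\times}$. For a point or a polynomial, $|\cdot|_w$ is the maximum over the coordinates or the coefficients. The height of a point of $K^d$, or of an element of $K$, is
$$
h_K(P) := \sum_w \log \max(1, |P|_w).
$$

Let $M$ be the space of additive polynomials, that is, the $K$-span of the monomials $x_i^{p^k}$ with $1 \leq i \leq d$ and $k \geq 0$. We fix a mapping $F : \Ga^d \to \Ga^d$ with components in $M$, a function $\lambda \in M$, and a point $P \in \Ga^d(K)$.

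\subsection{$t$-modules}
A polynomial $b \in \F_p[t]$ acts on points by the group endomorphism $b(F)$. On functions, all of $K[t]$ acts: since $\mu \mapsto \mu \circ F$ is a $K$-linear operator on $M$, the rule
$$
\Big( \sum_n c_n t^n \Big) \cdot \mu := \sum_n c_n \, (\mu \circ F^n)
$$
makes $M$ a $K[t]$-module. This is Anderson's construction of the $t$-motive~\cite{anderson}; we use only its definition.

A \emph{sub $t$-module} is a connected algebraic subgroup $H \subset \Ga^d$, defined over $K$, with $F(H) \subset H$. We call $P$ \emph{special} if $P \in R + H$, where $H \neq \Ga^d$ is a sub $t$-module and $R \in \Ga^d(\bar{K})$ is preperiodic, i.e., has finite orbit. (One has to allow $R$ over $\bar{K}$; see~\ref{field}.) In that case the group generated by the orbit of $P$ lies in finitely many cosets of $H$, so it is not Zariski-dense.

\subsection{The dynamic and arithmetic degrees}
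With the convention $\deg 0 = 0$, put
\begin{align*}
\delta &:= \lim_{n \to \infty} (\deg F^n)^{1/n}, &
\alpha(P) &:= \limsup_{n \to \infty} h_K(F^nP)^{1/n}, \\
\delta_{\lambda} &:= \limsup_{n \to \infty} (\deg \lambda \circ F^n)^{1/n}, &
\alpha_{\lambda}(P) &:= \limsup_{n \to \infty} h_K(\lambda(F^nP))^{1/n}.
\end{align*}

\subsection{The main result}
Theorem~3 of~\cite{dimitrov} asserts that $\delta_{\lambda} > 1$ implies $\alpha_{\lambda}(P) > 1$ for every non-special $P$. We prove it in the following sharper form.

\begin{thm} \label{main}
Suppose that $P$ is not special and that the degrees of $\lambda \circ F^n$ are unbounded, as they are when $\delta_{\lambda} > 1$. Then
$$
\limsup_{n \to \infty} \frac{h_K(\lambda(F^nP))}{p^{n/d}} > 0.
$$
In particular, $\alpha_{\lambda}(P) \geq p^{1/d} > 1$.
\end{thm}

If $\delta > 1$, the degree hypothesis holds for one of the coordinate functions. This gives:

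\begin{corol}
If $\delta > 1$ and $P$ is not special, for instance if its orbit is Zariski-dense, then $\alpha(P) \geq p^{1/d}$.
\end{corol}

From~\cite{dimitrov} we keep the plan of constructing a function that vanishes to high order at the origin, and evaluating it at points that the pigeonhole principle places $v$-adically near the origin. What changes is the function. Ours is $\pi_k \cdot \lambda$ for an explicit polynomial $\pi_k \in K[t]$, so Siegel's lemma is not needed. Moreover, $\pi_k$ divides $\pi_{k+1}$. Because of this, the zeros found for the various $k$ combine to make one additive polynomial vanish on the whole orbit, so no zero estimate is needed either.

Both steps have antecedents. For the Carlitz module $F(x) = Tx + x^p$, our $\pi_k$ is the product $(t-T)(t-T^p) \cdots (t-T^{p^{k-1}})$, familiar from the theory of $t$-motives (cf.~\cite{anderson, at}). Combining the zeros is Newton interpolation, in the manner of Hall~\cite{hall} and Ruzsa~\cite{ruzsa} on congruence-preserving sequences. The idea that congruences and slow growth force $\lambda(F^nP)$ to obey a linear recurrence appears, over number fields, in Dimitrov's earlier note~\cite{orbit}.

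\section{The auxiliary construction}

Let $A = (a_{ij})$ be the $d \times d$ matrix of the linear part of $F$, and let $A^{(k)} := (a_{ij}^{p^k})$. Define
$$
\chi_k(t) := \det(tI - A^{(k)}), \qquad \pi_k := \chi_0 \chi_1 \cdots \chi_{k-1}, \qquad \lambda_k := \pi_k \cdot \lambda.
$$
The coefficients of $\chi_k$ are the $p^k$-th powers of those of $\chi_0$, and $\pi_k$ is monic of degree $dk$.

\begin{lemma} \label{order}
Every monomial of $\lambda_k$ has degree at least $p^k$.
\end{lemma}

\begin{proof}
Let $M_k \subset M$ be the span of the $x_i^{p^l}$ with $l \geq k$. It is a $K[t]$-submodule, and
$$
x_i^{p^k} \circ F \equiv \sum_j a_{ij}^{p^k} x_j^{p^k} \pmod{M_{k+1}}.
$$
Thus $t$ acts on the $d$-dimensional space $M_k/M_{k+1}$ with characteristic polynomial $\chi_k$. By Cayley--Hamilton, $\chi_k \cdot M_k \subset M_{k+1}$. Since $\lambda_0 = \lambda \in M_0$ and $\lambda_{k+1} = \chi_k \cdot \lambda_k$, induction gives $\lambda_k \in M_k$.
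\end{proof}

\section{The extrapolation}

This section proves the following statement, in which $P$ is arbitrary.

\begin{lemma} \label{recur}
If $h_K(\lambda(F^nP)) = o(p^{n/d})$, then there is a monic $g \in K[t]$ such that $g \cdot \lambda$ vanishes on the orbit of $P$.
\end{lemma}

\subsection{A point near the origin}
Choose a finite non-empty set $S$ of places such that the coordinates of $P$ and the coefficients of $F$ and $\lambda$ lie in the ring $\Oz_S$ of elements integral outside $S$. Then the orbit of $P$ lies in $\Oz_S^d$, and every $\lambda_k$ has coefficients in $\Oz_S$. Put $B := \max_{w \in S} |\chi_0|_w \geq 1$. Fix a place $v \notin S$ and a number
$$
0 < \varepsilon < (2B)^{-\# S}.
$$
As $k(v)$ is finite, finitely many $v$-adic balls of radius $\varepsilon$ cover $\Oz_S^d$. So we may fix $r > s \geq 0$ such that
$$
Q := F^rP - F^sP \quad \text{satisfies} \quad |Q|_v \leq \varepsilon.
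$$

Consider the $K$-linear form $L : K[t] \to K$ given by $L(f) := (f \cdot \lambda)(P)$, so that $L(t^n) = \lambda(F^nP)$. Let $g_k := (t^r - t^s)\pi_k$. We shall estimate, at every place, the elements
$$
z_{k,j} := L(t^j g_k), \qquad k \geq 0, \quad 0 \leq j < d.
$$

\subsection{The places in $S$}
For $w \in S$, the ultrametric inequality gives
$$
|t^j g_k|_w \leq B^{1 + p + \cdots + p^{k-1}} \leq B^{p^k}.
$$
The degree of $t^j g_k$ is less than $r + d(k+1)$, and by hypothesis
$$
\max_{n < r + d(k+1)} h_K(L(t^n)) = o(p^k) \qquad (k \to \infty).
$$
Choose $k_0$ so that this maximum is at most $p^k \log 2$ for all $k \geq k_0$. Since $|a|_w \leq e^{h_K(a)}$ for $a \in K$, we obtain
\begin{equation} \label{inS}
|z_{k,j}|_w \leq (2B)^{p^k} \qquad (w \in S, \ k \geq k_0).
\end{equation}

\subsection{Additivity and the other places}
Since $F$ and $\lambda_k$ are additive,
$$
z_{k,j} = \lambda_k(F^{j+r}P) - \lambda_k(F^{j+s}P) = \lambda_k(F^jQ) \in \Oz_S.
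$$
We have $|F^jQ|_v \leq \varepsilon$, because $F$ has $v$-integral coefficients and no constant term. By Lemma~\ref{order}, therefore,
\begin{equation} \label{outS}
|z_{k,j}|_v \leq \varepsilon^{p^k}, \qquad \text{and} \qquad |z_{k,j}|_w \leq 1 \quad (w \notin S).
\end{equation}

\subsection{Comparison}
For $k \geq k_0$, the bounds~(\ref{inS}) and~(\ref{outS}) give
$$
\prod_w |z_{k,j}|_w \leq \big( \varepsilon \, (2B)^{\# S} \big)^{p^k} < 1,
$$
so $z_{k,j} = 0$ by the product formula. Thus $L$ kills the polynomials $t^j g_k$ with $k \geq k_0$ and $0 \leq j < d$.

All of these are multiples of $g := g_{k_0}$, and their degrees $r + dk + j$ run exactly once through the integers $\geq \deg g$. Hence they form a $K$-basis of the ideal $gK[t]$. It follows that
$$
(g \cdot \lambda)(F^nP) = L(t^n g) = 0 \qquad \text{for all } n \geq 0,
$$
which proves Lemma~\ref{recur}. \qed

\section{Conclusion of the proof of Theorem~\ref{main}}

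\subsection{Special points}
It remains to translate the hypothesis on $P$. We identify algebraic groups with their $\bar{K}$-points and use three basic facts about them~\cite[I.1.2--1.4]{borel}. The identity component has finite index. The Zariski closure of a group of $K$-points is an algebraic subgroup defined over $K$. The image of a homomorphism is closed.

\begin{lemma} \label{special}
If a non-zero $\mu \in M$ vanishes on the orbit of $P$, then $P$ is special.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the orbit and $G$ its Zariski closure. Then $F(G) \subset G$ and $G \subset \ker \mu \neq \Ga^d$. For non-zero $b \in \F_p[t]$, the image $b(F)G$ is a closed $F$-stable subgroup of $G$. It is defined over $K$, being the closure of $b(F)\Gamma$. As the Zariski topology is Noetherian, we may choose $b$ so that $H := b(F)G$ is minimal among these subgroups. Then
$$
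c(F)H = H \qquad \text{for every non-zero } c \in \F_p[t].
$$

First take for $c$ a polynomial annihilating the finite $\F_p[t]$-module $H/H^0$, where $H^0$ is the identity component. This gives $H = H^0$, so $H$ is a proper sub $t$-module.

Next take $c = b$. Since $b(F)P \in H = b(F)H$, we can write $P = R + P'$ with $P' \in H$ and $b(F)R = 0$. The point $F^nR$ depends only on the class of $t^n$ in the finite ring $\F_p[t]/(b)$, so $R$ is preperiodic.
\end{proof}

\subsection{Conclusion} \label{concl}
Suppose that $P$ is not special and that $h_K(\lambda(F^nP)) = o(p^{n/d})$. Lemmas~\ref{recur} and~\ref{special} give a monic $g \in K[t]$ with $g \cdot \lambda = 0$. Dividing $t^n$ by $g$, we see that every $\lambda \circ F^n$ lies in the $K$-span of the $\lambda \circ F^i$ with $i < \deg g$. The degrees of the $\lambda \circ F^n$ are therefore bounded. This proves Theorem~\ref{main}. \qed

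\section{Complements}

\subsection{Small dynamic degree}
It is asked in~\cite[\S 6.4]{dimitrov} whether $1 < \delta < p^{1/d}$ can occur. It cannot. If $\delta > 1$, take a coordinate function $\lambda$ with $\deg \lambda \circ F^n$ unbounded. As in~\ref{concl}, no monic polynomial annihilates $\lambda$, so $\lambda_k \neq 0$. Lemma~\ref{order} then gives
$$
\max_{n \leq dk} \deg F^n \geq \deg \lambda_k \geq p^k \qquad \text{for all } k,
$$
whence $\delta \geq p^{1/d}$.

When $F$ has no non-zero proper sub $t$-module, the special points are just the preperiodic ones. For such $F$ with $\delta > 1$, we thus have $\alpha(P) \geq p^{1/d}$ at every non-preperiodic $P$. In~\cite[Theorem~9]{dimitrov} this bound was conditional on the Saturation Conjecture stated there. The equality $\alpha(P) = \delta$ for $\delta > p^{1/d}$ is not addressed by our argument.

\subsection{Optimality}
Over $K = \F_p(T)$, take
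$$
F(x_1, \ldots, x_d) = (x_2, \ldots, x_d, x_1^p), \qquad \lambda = x_1, \qquad P = (T, 0, \ldots, 0).
$$
The orbit meets each coordinate axis in an infinite set, so it generates a dense subgroup and $P$ is not special. We have $\delta_{\lambda} = p^{1/d}$. The value $\lambda(F^nP)$ is $T^{p^{n/d}}$ if $d \mid n$ and zero otherwise. So the rate $p^{n/d}$ in Theorem~\ref{main} is best possible for all $p$ and $d$.

\subsection{The field of the preperiodic point} \label{field}
The implication $\delta_{\lambda} > 1 \Rightarrow \alpha_{\lambda}(P) > 1$ would fail if only translates by $K$-rational preperiodic points were excluded. Over $K = \F_p(T)$, take $F(x,y) = (x^p + Ty, y^p)$, $\lambda = y$ and $P = (0,1)$. Then $\delta_{\lambda} = p$, while $\lambda(F^nP) = 1$ for all $n$.

For $x \in K$ and $y \in \F_p^{\times}$ we have $\deg_T(x^p + Ty) = \max(p \deg_T x, 1)$, so $(x,y)$ has infinite orbit. Hence any preperiodic $R \in K^2$ has second coordinate $0$, and $P - R$ has an infinite orbit inside the line $y = 1$. A sub $t$-module containing $P - R$ is irreducible and contains both this line and the origin, so it is all of $\Ga^2$.

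\end{document}
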